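\documentclass{amsart}

\usepackage{amssymb}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\renewcommand{\d}{\partial}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{The $J$-equation on toric manifolds by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the numerical criterion of Collins and
  Sz\'ekelyhidi for solving the $J$-equation on a toric manifold. A
  subsolution is obtained by averaging an approximate solution over the
  complex torus. The argument involves only smooth forms, and it applies
  directly to background metrics which are not torus invariant.
\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a compact complex manifold of dimension $n$, with a K\"ahler
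metric $\alpha$ and a K\"ahler class $\Omega$. The stationary points of the
$J$-flow of Donaldson~\cite{Don99} and X.~X.~Chen~\cite{Chen04} are the
metrics $\omega\in\Omega$ solving the $J$-equation
$\Lambda_\omega\alpha = c$, where $c = n\,\Omega^{n-1}\cdot[\alpha]/\Omega^n$.
By Song-Weinkove~\cite{SW08}, convergence of the flow and solvability of the
equation are both equivalent to the existence of a subsolution, that is, a
metric $\chi\in\Omega$ with
\begin{equation}\label{eq:cone}
  c\chi^{n-1} - (n-1)\chi^{n-2}\wedge\alpha > 0.
\end{equation}
Lejmi-Sz\'ekelyhidi~\cite{LSz15} conjectured that this happens precisely
when the intersection numbers
\[ \int_V c\chi^p - p\chi^{p-1}\wedge\alpha, \qquad \chi\in\Omega, \]
are positive for all subvarieties $V$ of dimension $0<p<n$. The toric case
is a consequence of the following theorem of
Collins-Sz\'ekelyhidi~\cite[Theorem 3]{CS17}, and our purpose is to give a
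simple proof of it.

\begin{thm}\label{thm:main}
  Let $\alpha,\chi$ be K\"ahler metrics, not necessarily torus invariant,
  on a compact toric manifold $M$ of dimension $n$, and let $c>0$. Assume
  that
  \begin{equation}\label{eq:num}
    \int_V c\chi^p - p\chi^{p-1}\wedge\alpha > 0
  \end{equation}
  whenever $V$ is a toric subvariety of dimension $0<p<n$, and that the
  constant $d$ defined by
  \begin{equation}\label{eq:d}
    d\int_M\alpha^n = \int_M c\chi^n - n\chi^{n-1}\wedge\alpha
  \end{equation}
  is non-negative. Then some K\"ahler metric $\omega\in[\chi]$ satisfies
  \begin{equation}\label{eq:twisted}
    \Lambda_\omega\alpha + d\frac{\alpha^n}{\omega^n} = c.
  \end{equation}
  In particular the conjecture of Lejmi-Sz\'ekelyhidi is true on $M$.
\end{thm}

The proof in \cite{CS17} has two long steps. The first reduces to a torus
invariant $\alpha$, using a perturbed flow, properness of the
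$\mathcal{J}$-functional and regularization of plurisubharmonic functions.
The second gives interior estimates on the open orbit, using the Legendre
transform, a constant rank theorem and a $C^{2,\gamma}$-estimate for an
equation which is neither convex nor concave. X.~Fu~\cite{Fu26} has recently
obtained regularity on the open orbit in the semistable invariant case as
well. On general K\"ahler manifolds, G.~Chen~\cite{Chen21} proved a uniform
version of the conjecture. The conjecture itself was proved by
Datar-Pingali~\cite{DP21} in the projective case, together with an
equivariant criterion covering toric manifolds, and by Song~\cite{Song20}
in general. See Fu-Li-Zhang-Zhang~\cite{FLZZ26} for a recent treatment of a
larger class of equations. These results go far beyond
Theorem~\ref{thm:main}. Their proofs construct a singular subsolution by
concentration of mass, and then regularize it and repair it along
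subvarieties.

We replace all of these steps by one averaging argument. Along a continuity
path we have metrics $\omega$ with $\Lambda_\omega\alpha$ at most slightly
larger than $c$, and we need a subsolution. We average the pullbacks of
$\omega$ by the elements $e^\zeta$ of each factor of the torus
$(\mathbf{C}^*)^n$, using the weight $|\zeta|^{-4}$ on an annulus
$r<|\zeta|<R$. If $m$ is the second moment of the normalized weight, then
the averaging costs at most $O(m)$ in the subsolution inequality. On compact
subsets of the open orbit it also gains a multiple of $m\log(R/r)$, because
the $\mathbf{C}^*$-orbits are rational curves whose area is fixed by
$\Omega$. For small $r$ the gain is much larger than the cost. This leaves
room to mix in a small multiple of a form which is a subsolution only near
the toric divisors, and such a form is provided by induction on the
dimension.

To our knowledge this gain is new, but the ingredients have precedents.
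Averaging over automorphisms is a familiar way of regularizing potentials on
homogeneous manifolds, used for instance by Lu~\cite{Lu13} for Hessian
equations with an invariant background metric. That convexity makes
regularization almost preserve subsolutions is used in \cite{CS17, Chen21}
and by Fang-Ma~\cite{FM26}. Our use of the area bound is an instance of the
length-area method~\cite{Ahl73}. The induction on the dimension, with the
extra term in \eqref{eq:twisted}, is the one in \cite{CS17}, and the
continuity path is taken from \cite{Chen21}. Apart from linear elliptic
theory and basic K\"ahler and toric geometry, the only result that we quote
in the proof is the Evans-Krylov theorem. The results of \cite{CS17} on
non-toric manifolds are neither used nor reproved here.

The paper is arranged as follows. Section~\ref{sec:convex} contains the
linear algebra. In Sections~\ref{sec:C2} and \ref{sec:divisor} we include
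proofs of two known facts: the a priori estimates in the presence of a
subsolution, and the gluing of subsolutions along a divisor.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:toric}, where the new
step is Lemma~\ref{lem:average}.

\section{Convexity properties}\label{sec:convex}
We regard a positive $(1,1)$-form $\omega$ as a Hermitian metric on
$T^{1,0}M$. The dual norm of a $(1,0)$-covector $\xi$ is given by
\begin{equation}\label{eq:dual}
  |\xi|^2_\omega = \sup_{v}\Big( 2\,\mathrm{Re}\,\xi(v) - |v|_\omega^2\Big).
\end{equation}
For any $\alpha$-orthonormal coframe $\xi_1,\ldots,\xi_n$ at a point we have
$\Lambda_\omega\alpha = \sum_{i=1}^n|\xi_i|^2_\omega$. Define
\[ P_\alpha(\omega) = \max \sum_{i=2}^n |\xi_i|_\omega^2, \]
with the maximum taken over all such coframes. If
$\lambda_1\geq\ldots\geq\lambda_n$ are the eigenvalues of $\omega$ with
respect to $\alpha$, then
\[ \Lambda_\omega\alpha = \sum_{i=1}^n\frac{1}{\lambda_i}, \qquad
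   P_\alpha(\omega) = \sum_{i=2}^n\frac{1}{\lambda_i}. \]
Thus \eqref{eq:cone} says that $P_\alpha(\chi)<c$. Note also that
$\Lambda_\omega\alpha\leq c$ implies both $P_\alpha(\omega)<c$ and
$\omega\geq c^{-1}\alpha$.

\begin{lemma}\label{lem:convex}
  The function $|\xi|^2_\omega$ is jointly convex in $(\xi,\omega)$. As
  functions of $\omega>0$, both $\Lambda_\omega\alpha$ and
  $P_\alpha(\omega)$ are convex, non-increasing, and homogeneous of degree
  $-1$.
\end{lemma}
\begin{proof}
  The expression in brackets in \eqref{eq:dual} is linear in $(\xi,\omega)$
  and non-increasing in $\omega$. Convexity and monotonicity are preserved
  by sums and suprema, and the homogeneity is clear.
\end{proof}

\section{$C^2$-estimates}\label{sec:C2}
The estimates in this section hold on any compact K\"ahler manifold. For
$d=0$ they are due to Weinkove~\cite{W06} and Song-Weinkove~\cite{SW08}, and
for $d>0$ they can be found in \cite{CS17, Chen21}. We follow their method,
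with a variant of an argument of Tosatti-Weinkove~\cite{TW10} for the
$C^0$-estimate.

\begin{prop}\label{prop:apriori}
  Let $\chi$ be a K\"ahler metric with $P_\alpha(\chi)\leq c-\delta$, where
  $\delta>0$. Suppose that $\omega=\chi+\ddbar\phi>0$ solves
  \eqref{eq:twisted} with $d\geq0$, and that $\sup\phi=0$. Then $\phi$ is
  bounded in each $C^k$, in terms of $M,\chi,c,\delta$, an upper bound for
  $d$, and $C^\infty$ bounds for $\alpha$ and $\alpha^{-1}$.
\end{prop}
\begin{proof}
  Let $\lambda_1$ be the largest eigenvalue of $\omega$ with respect to
  $\alpha$, and let $x$ be a maximum point of $\log\lambda_1-N\phi$, with
  $N$ to be chosen. Take normal coordinates for $\alpha$ at $x$ in which the
  matrix $g_{i\bar j}$ of $\omega$ is diagonal at $x$, with entries
  $\lambda_1\geq\ldots\geq\lambda_n$. The smooth function
  $\log(g_{1\bar1}/\alpha_{1\bar1})-N\phi$ then also has a local maximum at
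  $x$. Set
  \[ q=\frac{d}{\lambda_1\cdots\lambda_n}, \qquad
     a_i=\frac{1}{\lambda_i^2}+\frac{q}{\lambda_i}. \]
  The equation reads $q+\sum_i\lambda_i^{-1}=c$, so $\lambda_i^{-1}$, $q$
  and $a_i$ are bounded. Applying $\d_1\d_{\bar1}$ to \eqref{eq:twisted}
  gives, at $x$,
  \[ \begin{aligned}
    \sum_i a_i\,\d_1\d_{\bar1}g_{i\bar i}
    &= \sum_{i,j}\frac{a_i}{\lambda_j}|\d_1g_{i\bar j}|^2
     + \sum_{i,j}\frac{|\d_1g_{j\bar i}|^2}{\lambda_i^2\lambda_j}
     + q\Big|\sum_i\frac{\d_1g_{i\bar i}}{\lambda_i}\Big|^2 \\
    &\quad + \sum_i\Big(\frac{1}{\lambda_i}+q\Big)
       \d_1\d_{\bar1}\alpha_{i\bar i}
     \;\geq\; \sum_i\frac{a_i}{\lambda_1}|\d_1g_{i\bar1}|^2 - C.
  \end{aligned} \]
  Since $\omega$ is K\"ahler, $\d_1g_{i\bar1}=\d_ig_{1\bar1}$ and
  $\d_1\d_{\bar1}g_{i\bar i}=\d_i\d_{\bar i}g_{1\bar1}$. Hence
  $\sum_ia_i\d_i\d_{\bar i}\log g_{1\bar1}\geq-C$, and the maximum principle
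  yields
  \begin{equation}\label{eq:maxprinc}
    N\sum_ia_i(\chi_{i\bar i}-\lambda_i)\leq C_0,
  \end{equation}
  with $C_0$ independent of $N$. By \eqref{eq:dual} we have
  $\lambda_i^{-2}\chi_{i\bar i}\geq2\lambda_i^{-1}-|dz^i|^2_\chi$. Summing
  over $i\geq2$,
  \[ \sum_ia_i\chi_{i\bar i}\geq 2(c-q-\lambda_1^{-1})-(c-\delta). \]
  We also have $\sum_ia_i\lambda_i=c+(n-1)q$ and $q\leq dc^{n-1}/\lambda_1$,
  so the sum in \eqref{eq:maxprinc} is at least $\delta-C/\lambda_1$. The
  choice $N=2C_0/\delta$ therefore bounds $\lambda_1(x)$. Writing
  $S=-\inf\phi$ and $w=e^{-N(\phi+S)}\leq1$, we conclude that
  \begin{equation}\label{eq:C2}
    \omega\leq Cw^{-1}\alpha \quad\text{on }M.
  \end{equation}

  Next we bound $S$. For the Laplacian of $\chi$, \eqref{eq:C2} gives
  $-n<\Delta\phi\leq Cw^{-1}$, and so $\Delta w^2\geq-Cw$. The Green's
  function of $\chi$ can be taken non-negative, and it is bounded in
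  $L^{1+1/n}$. Green's formula for $\phi$ at its maximum gives
  $\int_M|\phi|\,\chi^n\leq C$, while Green's formula for $w^2$ at the
  minimum of $\phi$, with H\"older's inequality, gives
  $1\leq C\Vert w\Vert_{L^{n+1}}$. The set where $\phi<-S/2$ has volume at
  most $C/S$, and elsewhere $w\leq e^{-NS/2}$. Thus
  \[ C^{-1}\leq\int_Mw^{n+1}\chi^n\leq CS^{-1}+Ce^{-NS/2}, \]
  which bounds $S$.

  We now have $|\phi|\leq C$ and $c^{-1}\alpha\leq\omega\leq C\alpha$. Under
  such bounds the complex version of the Evans-Krylov theorem
  (see~\cite{TWWY15}) gives a $C^{2,\gamma}$-estimate, with $\gamma>0$, for
  solutions of any smooth elliptic equation $F(x,\chi+\ddbar\phi)=c$ in
  which $F$ is convex on positive forms. This applies to \eqref{eq:twisted},
  by Lemma~\ref{lem:convex} and the concavity of $\log\det$. The Schauder
  estimates then bound all higher derivatives.
\end{proof}

\section{Subsolutions along a divisor}\label{sec:divisor}
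The next lemma adapts a construction of Demailly-P\u{a}un~\cite{DP04}.
Similar statements are used in \cite{CS17, Chen21}.

\begin{lemma}\label{lem:divisor}
  Let $D_1,\ldots,D_l$ be smooth closed hypersurfaces in $M$, and suppose
  that each $D_k$ has a K\"ahler metric $\omega_k\in[\chi|_{D_k}]$ with
  $\Lambda_{\omega_k}(\alpha|_{D_k})<c$. Then there is a smooth form
  $\theta=\chi+\ddbar v$ on $M$ such that $\theta>0$ and
  $\Lambda_\theta\alpha<c$ at all points of $D_1\cup\ldots\cup D_l$.
\end{lemma}
\begin{proof}
  Call a function $v$ good at a point if $\chi+\ddbar v$ satisfies these two
  inequalities there. This is an open condition. Let $s_k$ be a defining
  section of $D_k$, and fix a Hermitian metric on $\mathcal{O}(D_k)$.

  Write $\omega_k=\chi|_{D_k}+\ddbar f$, and extend $f$ smoothly to $M$. At
  a point of $D_k$ choose an $\alpha$-orthonormal frame whose first $n-1$
  vectors are tangent to $D_k$. The matrix of $\chi+\ddbar(f+A|s_k|^2)$ has
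  upper left block $\omega_k$. Only its last diagonal entry depends on $A$,
  and this entry tends to infinity with $A$. So the matrix becomes positive,
  and its inverse tends to $\mathrm{diag}(\omega_k^{-1},0)$, uniformly on
  $D_k$. For large $A$ the function $u_k=f+A|s_k|^2$ is therefore good along
  $D_k$.

  Suppose by induction that $v\in C^\infty(M)$ is good on an open set $W$
  containing $E=D_1\cup\ldots\cup D_{k-1}$. The forms $\ddbar\log|s_i|^2$
  are bounded on $M\setminus E$ for $i<k$, so for small $\epsilon>0$ the
  function
  \[ u=u_k+\epsilon\sum_{i<k}\log|s_i|^2 \]
  is good along $D_k\setminus E$. After subtracting a constant from $v$ we
  have $u>v+1$ on the compact set $D_k\setminus W$. Let $h$ be a smooth
  convex function with $h(t)=\max(t,0)$ for $|t|\geq1$, and put
  $v'=v+h(u-v)$. Then $v'=v$ near $E$, so $v'$ is smooth on $M$, and $v'=u$
  near $D_k\setminus W$. At the remaining points of $D_k$ both $u$ and $v$
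  are good, and
  \[ \ddbar v'\geq h'\,\ddbar u+(1-h')\,\ddbar v, \qquad 0\leq h'\leq1. \]
  By Lemma~\ref{lem:convex}, $v'$ is good at these points too, and hence
  along $E\cup D_k$.
\end{proof}

\section{Toric manifolds}\label{sec:toric}
From now on $M$ is toric, $\Omega=[\chi]$, and $D=D_1\cup\ldots\cup D_l$ is
the union of the toric divisors, so that $M\setminus D$ is the open orbit.
We first deduce Theorem~\ref{thm:main} from the following result, which is
proved in Section~\ref{sec:average}.

\begin{prop}\label{prop:sub}
  Suppose that
  \begin{enumerate}
  \item there is a smooth form $\theta\in\Omega$ such that $\theta>0$ and
    $\Lambda_\theta\alpha<c$ at all points of $D$,
  \item for every $\epsilon>0$ there is a K\"ahler metric $\omega\in\Omega$
    with $\Lambda_\omega\alpha\leq c+\epsilon$.
  \end{enumerate}
  Then there is a K\"ahler metric $\eta\in\Omega$ with $P_\alpha(\eta)<c$ on
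  $M$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We use induction on $n$. If $n=1$, the multiple of $\alpha$ lying in
  $\Omega$ is a solution. For $n>1$ and $t\in[0,1]$ let
  \[ \alpha_t=t\alpha+(1-t)\frac{c}{n}\chi, \]
  and define $d_t$ by \eqref{eq:d} with $\alpha_t$ in place of $\alpha$. The
  hypotheses are convex conditions on $\alpha$ and they hold for $\alpha_0$,
  so they hold for every $\alpha_t$. Let $I$ be the set of $t$ for which
  \begin{equation}\label{eq:path}
    c\omega^n-n\omega^{n-1}\wedge\alpha_t-d_t\alpha_t^n=0
  \end{equation}
  has a K\"ahler solution $\omega\in\Omega$. This is Equation
  \eqref{eq:twisted} for $\alpha_t$. We have $0\in I$, with $\omega=\chi$
  and $d_0=0$.

  The left side of \eqref{eq:path} has integral zero for all
  $\omega\in\Omega$. Its linearization at a solution is
  \[ u\mapsto n\,\ddbar u\wedge
     \big(c\omega^{n-1}-(n-1)\omega^{n-2}\wedge\alpha_t\big). \]
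  The form in brackets is closed, and it is positive since
  $P_{\alpha_t}(\omega)<c$. The linearization is thus elliptic and
  self-adjoint, with kernel the constants, and $I$ is open by the implicit
  function theorem.

  Suppose now that $t_i\in I$ converge to $t$, with corresponding solutions
  $\omega_i$. Since $\Lambda_{\omega_i}\alpha_{t_i}\leq c$ and
  $\alpha_{t_i}\to\alpha_t$, condition (2) of Proposition~\ref{prop:sub}
  holds for $\alpha_t$. Each $D_k$ is a toric manifold of dimension $n-1$,
  and by \eqref{eq:num} the restrictions of $\alpha_t,\chi$ to it satisfy
  the hypotheses of the theorem, with a strictly positive constant $d$. By
  induction $\alpha_t|_{D_k}$ has trace less than $c$ with respect to some
  metric in $[\chi|_{D_k}]$, so Lemma~\ref{lem:divisor} gives condition (1).
  We obtain a metric $\eta\in\Omega$ with $P_{\alpha_t}(\eta)<c$. Then
  $P_{\alpha_{t_i}}(\eta)\leq c-\delta$ for some $\delta>0$ and all large
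  $i$, and Proposition~\ref{prop:apriori}, applied with $\eta$ in place of
  $\chi$, bounds the $\omega_i$ in $C^\infty$. As
  $\omega_i\geq c^{-1}\alpha_{t_i}$, a subsequence converges to a K\"ahler
  solution at $t$. Hence $I$ is closed, and $1\in I$.

  The case $d=0$ gives one direction of the conjecture. Conversely, suppose
  that $\Lambda_\omega\alpha=c$, and let $V$ be any subvariety of dimension
  $0<p<n$. On the regular part of $V$ the trace of $\alpha|_V$ with respect
  to $\omega|_V$ is less than $c$. This means that
  $c\omega^p-p\omega^{p-1}\wedge\alpha>0$ there, and integrating gives
  \eqref{eq:num}.
\end{proof}

\begin{remark}
  By the maximum principle the solution of \eqref{eq:twisted} is unique, so
  it is torus invariant when $\alpha$ is.
\end{remark}

\subsection{Averaging over the torus}\label{sec:average}
It remains to prove Proposition~\ref{prop:sub}. The main point is the
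following lemma, in which $L$ can be arbitrarily large compared to $C_1$.

\begin{lemma}\label{lem:average}
  There is a constant $C_1$, depending only on $M,\alpha,c$, with the
  following property. Given a compact set $K\subset M\setminus D$ and $L>0$,
  there are arbitrarily small $m>0$ such that if $\Omega$ contains a
  K\"ahler metric $\omega$ with $\Lambda_\omega\alpha\leq c+m$, then it
  contains a K\"ahler metric $\widetilde\omega\geq C_1^{-1}\alpha$ with
  \[ P_\alpha(\widetilde\omega)\leq c+C_1m \ \text{ on }M, \qquad
     P_\alpha(\widetilde\omega)\leq c-Lm \ \text{ on }K. \]
\end{lemma}
\begin{proof}
  For $\zeta\in\mathbf{C}$ let $\sigma_{j,\zeta}:M\to M$ be the action of
  $e^\zeta$ in the $j$-th factor of $(\mathbf{C}^*)^n$, and let $V_j$ be the
  holomorphic vector field generating it. Write
  $\omega_{j,\zeta}=\sigma_{j,\zeta}^*\omega$ and
  $\alpha_{j,\zeta}=\sigma_{j,\zeta}^*\alpha$. We begin with two
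  observations.

  First, for $x\in M\setminus D$ the orbit map $\mathbf{C}^*\to M$ of the
  $j$-th factor extends to $\mathbf{P}^1$, because $M$ is a complete
  variety. The resulting maps for different $x$ are translates of each other
  by the torus, so they are homotopic, and their $\omega$-area depends only
  on $j$ and $\Omega$. Since $\zeta\mapsto e^\zeta$ is injective on the unit
  disk, we get
  \begin{equation}\label{eq:area}
    \int_{|\zeta|<1}|V_j(x)|^2_{\omega_{j,\zeta}}\,dA(\zeta)\leq a
    \qquad\text{for all }x\in M\setminus D,
  \end{equation}
  where $dA$ is Lebesgue measure and $a$ depends only on $M$ and $\Omega$.

  Second, let $B_{j,\zeta}$ be the positive $\alpha$-self-adjoint
  endomorphism of $T^{1,0}M$ such that
  $|B_{j,\zeta}v|_\alpha=|v|_{\alpha_{j,\zeta}}$ for all $v$. It is smooth
  in the point and in $\zeta$, and $B_{j,0}=\mathrm{Id}$. The $V_j$ span the
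  tangent space at each point of $K$, so by compactness there are $b>0$ and
  $R\in(0,1)$ such that for every $\alpha$-unit covector $\xi$ at a point of
  $K$, some index $j$ satisfies
  \begin{equation}\label{eq:span}
    |\xi(B_{j,\zeta}V_j)|\geq b\qquad\text{for all }|\zeta|\leq R.
  \end{equation}

  Now let $0<r<R$. On the annulus $\mathcal{A}=\{r<|\zeta|<R\}$ consider the
  probability measure $d\mu=Z^{-1}|\zeta|^{-4}dA$, where
  $Z=\pi(r^{-2}-R^{-2})$, and set
  \[ \ell=\int_{\mathcal{A}}|\zeta|^{-2}\,dA=2\pi\log\frac{R}{r}, \qquad
     m=\int_{\mathcal{A}}|\zeta|^2\,d\mu=\frac{\ell}{Z}<1. \]
  As $r\to0$ we have $\ell\to\infty$ and $m\to0$. For a quantity $Q$
  depending on $j,\zeta$, write
  \[ \langle Q\rangle=\frac1n\sum_{j=1}^n
     \int_{\mathcal{A}}Q_{j,\zeta}\,d\mu(\zeta). \]
  Given $\omega$ with $\Lambda_\omega\alpha\leq c+m$, we define
  $\widetilde\omega=\langle\omega_{j,\zeta}\rangle$. This is a K\"ahler
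  metric in $\Omega$, since the torus is connected. Below, $C$ and $C_1$
  depend only on $M,\alpha,c$. From
  $\omega_{j,\zeta}\geq(c+1)^{-1}\alpha_{j,\zeta}$ we get
  $\widetilde\omega\geq C^{-1}\alpha$. As $\mu$ is rotation invariant, the
  terms linear in $\zeta,\bar\zeta$ in the Taylor expansion of $B_{j,\zeta}$
  have average zero, and so
  \begin{equation}\label{eq:taylor}
    |\langle B_{j,\zeta}\rangle-\mathrm{Id}|_\alpha\leq Cm.
  \end{equation}

  Fix $x\in M$ and an $\alpha$-orthonormal coframe $\xi_1,\ldots,\xi_n$ at
  $x$. The covectors $\xi_iB_{j,\zeta}$ form an
  $\alpha_{j,\zeta}$-orthonormal coframe at $x$, so
  \[ \sum_{i=1}^n|\xi_iB_{j,\zeta}|^2_{\omega_{j,\zeta}}
     =(\Lambda_\omega\alpha)(\sigma_{j,\zeta}(x))\leq c+m. \]
  We use \eqref{eq:taylor} together with $\widetilde\omega\geq C^{-1}\alpha$,
  and then Jensen's inequality for the jointly convex function in
  Lemma~\ref{lem:convex}, to obtain
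  \begin{equation}\label{eq:jensen}
  \begin{aligned}
    \sum_{i=2}^n|\xi_i|^2_{\widetilde\omega}
    &\leq Cm+\sum_{i=2}^n
       \big|\langle\xi_iB_{j,\zeta}\rangle\big|^2_{\widetilde\omega}
     \leq Cm+\Big\langle\sum_{i=2}^n
       |\xi_iB_{j,\zeta}|^2_{\omega_{j,\zeta}}\Big\rangle \\
    &\leq c+C_1m-\big\langle|\xi_1B_{j,\zeta}|^2_{\omega_{j,\zeta}}\big\rangle.
  \end{aligned}
  \end{equation}
  Dropping the last term proves the bound on $M$.

  If $x\in K$, choose $j$ as in \eqref{eq:span} for $\xi=\xi_1$. For this
  $j$ and all $\zeta\in\mathcal{A}$,
  \[ b\leq|\xi_1B_{j,\zeta}|_{\omega_{j,\zeta}}\,|V_j|_{\omega_{j,\zeta}}. \]
  Multiply by $|\zeta|^{-2}$ and integrate over $\mathcal{A}$. The
  Cauchy-Schwarz inequality and \eqref{eq:area} give
  \[ b^2\ell^2\leq
     a\int_{\mathcal{A}}|\xi_1B_{j,\zeta}|^2_{\omega_{j,\zeta}}
       \frac{dA}{|\zeta|^4}
     =aZ\int_{\mathcal{A}}|\xi_1B_{j,\zeta}|^2_{\omega_{j,\zeta}}\,d\mu. \]
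  Since $\ell/Z=m$, the last average in \eqref{eq:jensen} is at least
  $b^2\ell m/(na)$. Therefore
  \[ P_\alpha(\widetilde\omega)\leq c+\Big(C_1-\frac{b^2\ell}{na}\Big)m
     \qquad\text{on }K. \]
  The constants $a,b,C_1$ do not depend on $r$ or $\omega$, so the
  coefficient of $m$ is less than $-L$ for all sufficiently small $r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sub}]
  Choose $\delta>0$ and an open set $U\supset D$ on which $\theta>0$ and
  $P_\alpha(\theta)\leq c-\delta$, and let $K=M\setminus U$. Choose $C_2>0$
  with $\theta\geq-C_2\alpha$ on $M$, and set
  \[ C_3=\frac{2C_1(1+C_1C_2)}{\delta}, \qquad L=2cC_3. \]
  By Lemma~\ref{lem:average} and assumption (2), we can find $m<1/C_3$ and a
  metric $\widetilde\omega$ satisfying the conclusions of the lemma. Let
  \[ \eta=(1-\tau)\widetilde\omega+\tau\theta\in\Omega, \qquad
     \tau=\frac{2C_1m}{\delta}<1. \]
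  On $U$ the form $\eta$ is positive, and by the convexity of $P_\alpha$,
  \[ P_\alpha(\eta)\leq(1-\tau)(c+C_1m)+\tau(c-\delta)
     \leq c+C_1m-\tau\delta<c. \]
  On $K$ we have $\theta\geq-C_1C_2\widetilde\omega$, and so
  $\eta\geq(1-C_3m)\widetilde\omega>0$. By monotonicity and homogeneity,
  \[ P_\alpha(\eta)\leq\frac{c-Lm}{1-C_3m}
     =c\,\frac{1-2C_3m}{1-C_3m}<c. \qedhere \]
\end{proof}

\end{document}
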